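\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sU}{\mathsf U}
\newcommand{\ff}{\mathsf f}
\newcommand{\w}{\underline w}
\newcommand{\z}{\underline z}
\newcommand{\uh}{\underline h}
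\newcommand{\la}{\lambda}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Rem}{Rem}

\begin{document}

\title[Quiver Hecke algebras and Bott--Samelson bimodules]{Quiver Hecke algebras and Bott--Samelson bimodules:\\ a short proof of the Bowman--Cox--Hazi isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, over the integers, of the graded isomorphism of Bowman, Cox and Hazi between truncations of quiver Hecke algebras and endomorphism algebras in the diagrammatic anti-spherical category. No relation of the Soergel calculus has to be checked. We observe that Bott--Samelson bimodules are quotients of the polynomial representation of a deformed quiver Hecke algebra, and show by a triangularity argument that every bimodule map comes from this action.
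\end{abstract}

\maketitle

\section{Introduction}

Decomposition numbers of symmetric groups can be studied in two graded settings: the quiver Hecke (KLR) algebras \cite{KL09,Rou,BK}, and the diagrammatic Hecke category of Elias and Williamson \cite{EW}. Bowman, Cox and Hazi \cite{BCH} proved that suitable subquotients of the two are isomorphic. They build a KLR diagram for each Soergel generator, verify the Soergel relations one at a time, and finish with a light leaves basis from \cite{BCHM}. Here we construct a map in the opposite direction, for which none of these steps is needed.

Let $\cA_n$ be the quotient of the cyclotomic quiver Hecke algebra $\cH_n^\sigma$ attached to multipartitions with at most $h_m$ columns in the $m$th component (Definition \ref{def:A}). Put $h=h_0+\dots+h_{\ell-1}$, and let $\cN$ be the anti-spherical category over $\ZZ$ of type
\[
A_{h_0-1}\times\dots\times A_{h_{\ell-1}-1}\backslash\widehat A_{h-1}.
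\]
Each expression $\w$ of breadth at most $\nu$ determines an idempotent of $\cA_{\nu h}$ (Section \ref{sec:alcovepaths}). Let $\ff^+$ be the sum of these idempotents.

\begin{thmA}
Let $\uh$ be $(\sigma,e)$-admissible and $n=\nu h$. There is a canonical isomorphism of graded $\ZZ$-algebras
\[
\Phi:\ \ff^+\cA_n\ff^+\ \xrightarrow{\ \sim\ }\ \End_\cN\Big(\bigoplus_{{\rm breadth}(\w)\le\nu}B_{\w}\Big).
\]
It matches the standard modules of the two sides and, over any field, the simple modules. The same holds for the breadth-enhanced algebras.
\end{thmA}

\begin{thmB}
The map $\Phi$ carries the KLR anti-involution to the flip of Soergel diagrams. Hence any double leaves basis pulls back to a graded cellular basis of $\ff^+\cA_n\ff^+$. In the light leaves basis, the suitably normalised cellular form on a truncated standard module has the same Gram matrix as the intersection form.
\end{thmB}

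\smallskip\noindent{\bf Symmetric groups and blob algebras.}
The case $\ell=1$ is the one relevant to the theorem of Riche--Williamson \cite{RW} and Elias--Losev \cite{EL} on decomposition numbers of symmetric groups. The case $\uh=(1^\ell)$ is the categorical blob conjecture of Libedinsky and Plaza \cite{LP}, which was settled in \cite{BCH}.

\smallskip\noindent{\bf The choice of quotient.}
If $h_m<\sigma_{m+1}-\sigma_m$ for all $m<\ell-1$, then $\cA_n$ is exactly the algebra of \cite{BCH}. If equality holds for some $m$, the generators of the ideal listed there can fail to cut out the intended algebra, and we add the missing ones. Remark \ref{rmk:quotient} gives an example, and shows that Theorem A agrees with the statement in \cite{BCH} whenever the latter holds as written.

\smallskip\noindent{\bf Earlier work.}
We quote three results: the basis and polynomial representation of a KLR algebra, Abe's description of the Hecke category by bimodules, and the anti-spherical double leaves basis. Each concerns only one side of the isomorphism. No result of \cite{BCH} or \cite{BCHM} is assumed, although we use their paths and idempotents.

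Several of the ideas have precedents. Our action on functions on paths is a seminormal form for a deformed KLR algebra, in the spirit of Hu--Mathas \cite{HM16} and Evseev--Mathas \cite{EM}. That KLR diagrams act on bimodules of Soergel type goes back to Khovanov--Lauda \cite{KL10}; see also \cite{MSV,MT}. Bimodules were used in place of diagrammatic relations by Bezrukavnikov--Riche \cite{BR}. Our triangularity argument is modelled on the light leaves arguments of Libedinsky \cite{Lib} and Abe \cite{Abe21}. The spanning set of Theorem \ref{thm:span} is that of \cite{BCHM}, and of \cite{LR} for blob algebras; we prove that it spans by a Garnir argument as in \cite{KMR}.

\smallskip\noindent{\bf The structure and ideas of the paper.}
Sections \ref{sec:comb} and \ref{sec:alg} set up the combinatorics and the two algebras. Section \ref{sec:span} bounds the size of $\cA_n$ from above. In Section \ref{sec:action} we evaluate the polynomial representation on paths. The paths with a given residue sequence are the subexpressions of a word, and the resulting ring of functions is a Bott--Samelson bimodule. This defines $\Phi$. Section \ref{sec:full} proves surjectivity by computing one telescoping product. A comparison of ranks finishes the proof in Section \ref{sec:main}.

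\section{Alcove geometry and path combinatorics}\label{sec:comb}

Fix $e>h\ge2$; for $h=1$ the Coxeter group is trivial. Admissibility of $\uh$ means that $h_m\le\sigma_{m+1}-\sigma_m$ for $m<\ell-1$ and $h_{\ell-1}<e+\sigma_0-\sigma_{\ell-1}$. A component with $h_m=0$ can be deleted, so we assume that all $h_m$ are positive.

\subsection{Boxes, residues and tableaux}
List the integers $\sigma_m+c$, for $0\le c<h_m$, as
\[
\kappa_1<\dots<\kappa_h\le\kappa_1+e-2,
\]
and let $K\subset\ZZ/e\ZZ$ be the set of their residues. Place the components side by side, so that there are $h$ columns. Let $I$ be the set of $j$ such that columns $j$ and $j+1$ belong to the same component.

A \emph{box} is a pair $(r,j)$ with $r\ge1$ and $1\le j\le h$. Its content is $\kappa_j+1-r$, and its residue is its content modulo $e$. Boxes are totally ordered by reading the rows from top to bottom, each from left to right. The \emph{parents} of $(r,j)$ are the box $(r-1,j)$ above it, if $r>1$, and the \emph{left parent} $(r,j-1)$, if $j-1\in I$.

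A \emph{shape} is an element $\la\in\ZZ_{\ge0}^h$, identified with the set of boxes $(r,j)$ with $r\le\la_j$. Its norm $\|\la\|$ is the Euclidean one. The multipartitions in $\mathscr P_{\uh}(n)$ are the shapes with $n$ boxes that are closed under taking parents. A \emph{path} is a listing of the boxes of a shape in which each box follows the one above it. It is a \emph{standard tableau} if each box follows all of its parents. Let $\Path(\bi)$ be the set of paths with residue sequence $\bi$, and $\Path(\bi,\la)$ the subset of those of shape $\la$. Let $\sT_\la$ list $\la$ in reading order, and put $\bi^\la=\res\sT_\la$.

\begin{lem}\label{lem:window}
Any $h+1$ consecutive boxes have distinct residues, even after adjoining a row $0$.
\end{lem}
\begin{proof}
Up to a common shift, the contents are $\kappa_j,\dots,\kappa_h,\kappa_1-1,\dots,\kappa_j-1$. These are distinct integers, and any two differ by at most $e-1$.
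\end{proof}

\begin{lem}\label{lem:norm}
If $\sT_\la=(b_1,\dots,b_n)$ and $\sU=(a_1,\dots,a_n)\in\Path(\bi^\la)$, then $a_t\le b_t$ for all $t$. If $\sU\ne\sT_\la$, then the shape of $\sU$ has smaller norm than $\la$.
\end{lem}
\begin{proof}
By induction, the box above $a_t$ (possibly in row $0$) precedes $b_t$. If $b_t<a_t$, then $b_t$ lies between $a_t$ and the box above it, contrary to Lemma \ref{lem:window}. If $a_t<b_t$, then $a_t$ lies in a strictly earlier row, since the residues agree. Finally, the row indices of the boxes of $\la$ add up to $(\|\la\|^2+n)/2$.
\end{proof}

\subsection{Alcove geometry}
We record a shape $\la$ by the point $v=\kappa-\la$, whose $j$th coordinate is the content of the next box in column $j$. Extend the coordinates by $v_{j+h}=v_j+e$. Thus a path $\sT$ gives points $\sT(0)=\kappa,\sT(1),\dots,\sT(n)$, and each step lowers one coordinate (with index taken modulo $h$) by $1$.

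Let $W$ be the affine symmetric group, with simple reflections $S=\{s_1,\dots,s_h\}$, where $s_j$ exchanges $j+ah$ and $j+1+ah$ for all $a\in\ZZ$. It acts by $(wv)_{w(j)}=v_j$. The fundamental alcove is $v_1<\dots<v_{h+1}$. It contains $\kappa$, and its wall $s_j$ is $v_j=v_{j+1}$. The dominant chamber is given by $v_j<v_{j+1}$ for $j\in I$, and its alcoves are indexed by the set ${}^IW$ of minimal coset representatives. A path is standard if and only if it never meets a wall of the dominant chamber.

A subexpression of $\w=(s_{j_1},\dots,s_{j_m})$ is an element $\epsilon\in\{0,1\}^m$. We put $z_k=s_{j_1}^{\epsilon_1}\cdots s_{j_k}^{\epsilon_k}$ and call $z_m$ the \emph{endpoint}. The subexpression is \emph{anti-spherical} if $z_{k-1}s_{j_k}\in{}^IW$ for all $k$.

\subsection{Alcove paths}\label{sec:alcovepaths}
Call a path $\sP$ \emph{folded} if it stays in the closed fundamental alcove, never lies on two walls at once, and ends in the open alcove. Suppose that it steps off the walls $s_{j_1},\dots,s_{j_m}$ at the steps $t_1<\dots<t_m$. Its \emph{word} is $\w=(s_{j_1},\dots,s_{j_m})$. Put $t_0=0$ and $t_{m+1}=n+1$.

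\begin{lem}\label{lem:unfold}
The elements of $\Path(\res\sP)$ are the $2^m$ paths $\sP_\epsilon$ given by $\sP_\epsilon(t)=z_k\sP(t)$ for $t_k\le t<t_{k+1}$. The shape of $\sP_\epsilon$ and the endpoint of $\epsilon$ determine each other. The path $\sP_\epsilon$ is standard if and only if $\epsilon$ is anti-spherical.
\end{lem}
\begin{proof}
Suppose that a step of $\sP$ lowers $v_j$, and that a second column offers the same residue. Then the step starts on a wall. Since $\sP$ stays in the closed alcove, this wall is $s_j$ and the step leaves it. The only other step with this residue is its mirror image in the wall. Conversely, every step off a wall has such a mirror image. Transporting this by $W$ gives the first claim, by induction on $t$. The second holds because $\sP(n)$ has trivial stabiliser. For the third, the hyperplanes met by $\sP_\epsilon$ are those between the alcoves $z_{k-1}$ and $z_{k-1}s_{j_k}$.
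\end{proof}

Put $\beta_j=\kappa_{j+1}-\kappa_j$, so that $\beta_h\ge2$. The letter $s_j$ has \emph{breadth} $\beta_j$, an extra letter $\emptyset$ has breadth $1$, and breadth is additive on words. Describing a path by the columns of its boxes, set
\[
\sP_\emptyset=(1,\dots,h),\qquad \sP_{s_j}=(1,\dots,j-1,j+1,\dots,h)^{\beta_j}(j)^{\beta_j}.
\]
Both paths add whole rows. The first meets no wall, and the second meets only the wall $s_j$, which it leaves once. For a word $\w$ in $S\cup\{\emptyset\}$ of breadth $\nu$, the concatenation $\sP_{\w}$ is therefore a folded path of shape $(\nu,\dots,\nu)$. Its word is $\w$ with the letters $\emptyset$ deleted. The path attached to $\w$ in \cite{BCH} is the unfolding of this one with $\epsilon=(1,\dots,1)$, so it has the same residues.

None of the building blocks is an initial segment of another. By Lemma \ref{lem:unfold}, distinct words therefore have distinct residue sequences. Put $e_{\w}=e(\res\sP_{\w})$. We define $\ff$ to be the sum of the $e_{\w}$ over all words of breadth $\nu$, and $\ff^+$ to be the sum over those in which every $\emptyset$ comes at the start. The latter words correspond to the expressions in $S$ of breadth at most $\nu$. The breadth-enhanced algebras are $\ff\cA_n\ff$ and the endomorphism algebra of $\bigoplus B_{\w}$, summed over all words of breadth $\nu$, with the letters $\emptyset$ ignored in $B_{\w}$.

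\section{The diagrammatic algebras}\label{sec:alg}

\subsection{The anti-spherical category}
Let $R=\ZZ[x_1,\dots,x_h,\delta]$, with generators in degree $2$. Let $R_+$ be its augmentation ideal and $Q$ its field of fractions. Put $x_{j+h}=x_j-e\delta$. Then $W$ acts faithfully on $R$ by $w(x_j)=x_{w(j)}$ and $w(\delta)=\delta$. With the simple roots $\alpha_j=x_{j+1}-x_j$, this is a Demazure surjective realisation with the usual Cartan matrix.

Let $\mathcal D$ be the associated diagrammatic category \cite{EW}. The category $\cN$ is its quotient by left multiplication by $R_+$ and by all morphisms factoring through an expression that begins with some $s_j$, $j\in I$. Let
\[
B_{\w}=R\otimes_{R^{s_{j_1}}}R\otimes\dots\otimes_{R^{s_{j_m}}}R,
\]
graded so that $1\otimes\dots\otimes1$ has degree $-m$.

\begin{thm}[Abe \cite{Abe21}, {\cite[Theorem 1.3]{Abe24}}]\label{thm:abe}
The natural functor identifies $\Hom_{\mathcal D}(\w',\w)$ with the graded space of $R$-bimodule maps $B_{\w'}\to B_{\w}$.
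\end{thm}

Abe's hypothesis on two-coloured quantum binomial coefficients holds for our Cartan matrix. His morphisms are all the bimodule maps because $W$ acts faithfully.

\begin{thm}[Libedinsky--Williamson \cite{LW}; see {\cite[\S4]{Haz}} for general coefficients]\label{thm:LW}
The $\ZZ$-module $\Hom_\cN(B_{\w'},B_{\w})$ is free. It has a basis of double leaves, indexed by the pairs of anti-spherical subexpressions of $\w$ and $\w'$ with a common endpoint $z$. Each of these factors through a fixed reduced expression of $z$, and they form a graded cellular basis.
\end{thm}

In \cite{BCH} the realisation is spanned by the roots. It gives the same category $\cN$, because the evident functor matches the double leaves bases. (For $h=2$ that realisation is not Demazure surjective over $\ZZ$, and the basis theorem is to be understood with the cinching relation of \cite{Haz}.)

We regard $B_{\w}$ as a ring of $R$-valued functions on subexpressions, through the usual embedding
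\begin{equation}\label{eq:loc}
f_0\otimes\dots\otimes f_m\ \longmapsto\ \big(\epsilon\mapsto f_0\,z_1(f_1)\cdots z_m(f_m)\big).
\end{equation}
After tensoring with $Q$ we obtain all $Q$-valued functions. The right action of $f\in R$ is multiplication by $z_m(f)$. Hence a left $R$-linear map is a bimodule map if and only if its matrix over $Q$ only connects subexpressions with equal endpoints.

\subsection{The quiver Hecke algebra}
Let $\tH_n$ be the KLR algebra over $R$ with generators $e(\bi)$ for $\bi\in(\ZZ/e\ZZ)^n$, $y_1,\dots,y_n$ and $\psi_1,\dots,\psi_{n-1}$. The relations are the usual idempotent and commutation relations, together with
\begin{gather*}
(\psi_ry_{r+1}-y_r\psi_r)e(\bi)=(y_{r+1}\psi_r-\psi_ry_r)e(\bi)=
\begin{cases}e(\bi)&i_r=i_{r+1},\\0&\text{otherwise,}\end{cases}\\
\psi_r^2e(\bi)=\begin{cases}0&i_r=i_{r+1},\\(\pm(y_r-y_{r+1})-\delta)e(\bi)&i_r=i_{r+1}\pm1,\\e(\bi)&\text{otherwise,}\end{cases}\\
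(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\bi)=\begin{cases}\pm e(\bi)&i_r=i_{r+2}=i_{r+1}\pm1,\\0&\text{otherwise.}\end{cases}
\end{gather*}
The dots $y_r$ have degree $2$. A crossing has degree $-2$, $1$ or $0$ according as the residues are equal, adjacent or neither. The anti-involution $*$ fixes the generators. The ordinary quiver Hecke algebra is $\cH_n=\tH_n/R_+\tH_n$.

We use two standard facts \cite{KL09}, \cite[\S3.2]{Rou}. First, the elements $\psi_wy_1^{a_1}\cdots y_n^{a_n}e(\bi)$, for $w\in\mathfrak S_n$, form a basis, and changing the reduced expression of $w$ changes such an element by terms with shorter permutations. Second, $\tH_n$ acts on $\bigoplus_\bi R[y_1,\dots,y_n]1_\bi$ by
\begin{equation}\label{eq:pol}
\psi_r(f1_\bi)=\begin{cases}
\dfrac{\tau_rf-f}{y_r-y_{r+1}}\,1_\bi&i_{r+1}=i_r,\\[6pt]
(y_r-y_{r+1}-\delta)(\tau_rf)\,1_{\tau_r\bi}&i_{r+1}=i_r+1,\\
(\tau_rf)\,1_{\tau_r\bi}&\text{otherwise,}
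\end{cases}
\end{equation}
where $\tau_r=(r,r+1)$. The corresponding action of $\cH_n$ is faithful.

Here are two consequences in $\cH_n$. Consider a strand $c$ of residue $k$, with a bunch of strands of other residues directly to its left. Let $N$ be the set of those of residue $k\pm1$, and put $q(X)=\prod_{a\in N}(X-y_a)$.
\begin{itemize}
\item[(P)] Pulling $c$ across the bunch and back gives $\pm q(y_c)$.
\item[(B)] Suppose that a $k$-strand $c'$ lies directly to the left of the bunch. We may cross $c'$ with $c$ either to the left or to the right of the whole bunch. The two resulting elements differ by $\pm(q(y_c)-q(y_{c'}))/(y_c-y_{c'})$.
\end{itemize}
Statement (P) is the quadratic relation. For (B), each of the two elements acts in \eqref{eq:pol} as a multiple of the transposition of $c'$ and $c$, plus a multiple of the identity. The first terms agree. Up to a common sign, the second terms are $q(y_c)/(y_c-y_{c'})$ and $q(y_{c'})/(y_c-y_{c'})$.

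\subsection{The quotient algebra}
A residue sequence of length less than $n$ stands for the sum of all idempotents beginning with it.

\begin{defn}\label{def:A}
The algebra $\cA_n$ is the quotient of $\cH_n$ by the following relations.
\begin{itemize}
\item[(Q1)] $e(\bi)=0$ unless $i_1\in\{\sigma_0,\dots,\sigma_{\ell-1}\}$.
\item[(Q2)] Let $0\le t<n$ and $k-t,\dots,k-1\in K$, and put $e_{k,t}=e(k-t,\dots,k-1,k)$. Then $y_{t+1}e_{k,t}=0$. Moreover $e_{k,t}=0$ if $k\notin K$ and $t<e-1$.
\end{itemize}
\end{defn}

Relation (Q1) and the case $t=0$ of (Q2) define $\cH_n^\sigma$.

\begin{rmk}\label{rmk:quotient}
In \cite{BCH} one factors $\cH_n^\sigma$ by an element $\mathsf y_{\uh}$. This imposes (Q2) for $k-t=\sigma_m$ and $t=h_m$. Suppose that $\sigma_m+h_m<\sigma_{m+1}$ for all $m<\ell-1$. Then the other relations follow. Indeed, by (Q1) we may assume that $k-t=\sigma_m$, which forces $t\le h_m$. For $0<t<h_m$, pulling the last strand to the front gives $y_{t+1}e_{k,t}=y_te_{k,t}$, by (P) and (Q1).

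When two components abut, the other relations can be necessary. Take $e=4$, $\sigma=(0,1)$ and $\uh=(1,1)$. Then $\mathsf y_{\uh}=y_2e(0,1)+e(1,2)$ vanishes in the level one quotient $\cH_n^{(0)}$. The sequence $\bi=\res\sP_{\emptyset\emptyset\emptyset}=(0,1,3,0,2,3)$ belongs to standard tableaux with row lengths $(2,2,2)$ and $(4,2)$. So $e(\bi)\cH_6^{(0)}e(\bi)$ has rank at least $2$ by \cite{HM10}, whereas the empty expression has endomorphism ring $\ZZ$ in $\cN$.

In all cases $\cA_n$ is a quotient of $\cH_n^\sigma/(\mathsf y_{\uh})$. Comparing ranks with Theorem A shows that their truncations coincide whenever the statement in \cite{BCH} holds as written.
\end{rmk}

\section{A spanning set for the quiver Hecke quotient}\label{sec:span}

Given a residue sequence $\bi$, let $b_1$ be the first box of residue $i_1$, and $b_t$ the first box after $b_{t-1}$ of residue $i_t$. We call $\{b_1,\dots,b_n\}$ the \emph{support} of $\bi$. By Lemma \ref{lem:window}, the support of $\bi^\la$ is $\la$. Order residue sequences lexicographically by $(b_1,\dots,b_n)$, and let $\cA^{<\bi}$ be the ideal of $\cA_n$ generated by the $e(\bj)$ with $\bj<\bi$.

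For a set $Z$ of at most $n$ boxes, let $e_Z$ be the idempotent given by the residues of $Z$ in reading order. We name its strands by the boxes of $Z$. For a box $c$, let $c'$ be the last earlier box of the same residue, if there is one. By Lemma \ref{lem:window}, the parents of $c$ come after $c'$.

\begin{lem}\label{lem:garnir}
Let $\bi$ have support $\la$, and suppose that $e(\bi)\ne0$ in $\bar\cA=\cA_n/\cA^{<\bi}$. Let $Z\subseteq\la$ have last box $c$, and suppose that $Z\supseteq\la_{\le c'}$ if $c'$ exists. Then the following hold in $\bar\cA$.
\begin{itemize}
\item[(a)] If $Z$ omits a parent of $c$, then $e_Z=0$.
\item[(b)] If $Z=\la_{\le c}$, then $y_ce_Z=0$.
\end{itemize}
\end{lem}

\begin{proof}
We induct on $c$. So $\la$ contains the parents of each of its boxes $a<c$, and $y_a$ kills $e_{\la_{\le a}}$. Put $k=\res c$, and let $u$ be the box above $c$, if there is one. By Lemma \ref{lem:window}, a $(k+1)$-box lies directly above the next $k$-box, and a $(k-1)$-box outside the first row lies directly below the previous $k$-box.

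\smallskip\noindent{\bf Case 1: $c'$ exists.}
The only boxes of residue $k\pm1$ between $c'$ and $c$ are $u$ and the box $d$ below $c'$. If $c$ has a left parent, then this parent is $d$, and $c'$ is the left parent of $u$.

Let $e'$ be the idempotent given by the residues of $\la_{\le c'}$ followed by $k$. We claim that $e'=0$. If $c'\notin\la$, then all sequences occurring in $e'$ are smaller than $\bi$. If $c'\in\la$, then $e'$ ends with two $k$-strands, say in positions $r$ and $r+1$, and $y_re'=0$. Hence $e'=y_{r+1}\psi_re'=\psi_ry_{r+1}e'$, and so $e'=y_{r+1}\psi_r^2y_{r+1}e'=0$.

Put $N=Z\cap\{u,d\}$. Pulling $c$ to the left until we reach $e'$, we see from (P) that
\[
\textstyle\prod_{a\in N}(y_c-y_a)\,e_Z=0.
\]
If $N$ is empty, this proves both statements. If $N=\{u\}$ and $c$ has no left parent, it proves (b), and (a) is vacuous.

In the remaining cases $c'$ is a parent of some $a\in N$, and so $c'\in Z$. Apply (B) to $c'$ and $c$. The crossing on the left factors through $e'=0$. The crossing on the right factors through the idempotent of $Z_{\le a}\setminus\{c'\}$, which is zero by (a) for the box $a$. If $|N|=1$, we conclude that $e_Z=0$. If $|N|=2$, then (a) is vacuous, and we obtain $(y_c+y_{c'}-y_u-y_d)e_Z=0$, which gives (b).

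\smallskip\noindent{\bf Case 2: $c'$ does not exist.}
The only boxes of residue $k\pm1$ before $c$ are $u$ and possibly a $(k-1)$-box in the first row. Take $t\ge0$ maximal such that the first row of $Z\setminus\{c\}$ contains boxes of residues $k-t,\dots,k-1$, and let $L$ be the set of these $t$ consecutive boxes. Move $L$ to the front, and then move $c$ next to it, so as to reach $e_{k,t}$. All the crossings are invertible, except that $c$ crosses $u$ if $u\in Z\setminus L$.

If $c$ is in the first row, then (Q2) gives (b). If in addition its left parent is missing, then $t=0$ and (Q1) gives (a).

If $c$ is not in the first row, then $k\notin K$ and $u$ is the only parent of $c$. If $t=e-1$, then $u\in L$ and (Q2) gives (b). If $t<e-1$, then $u\notin L$ and $e_{k,t}=0$. By (P), we get $e_Z=0$ when $u\notin Z$, and $(y_c-y_u)e_Z=0$ when $u\in Z$.
\end{proof}

For any listing $\sT$ of a shape $\la$, fix a shortest sequence of adjacent transpositions taking $\sT_\la$ to $\sT$. Let $\psi_\sT=e(\res\sT)\psi_\sT e(\bi^\la)$ be the corresponding product of crossings, in $\tH_n$ or any of its quotients. An \emph{inversion} of $\sT$ is a pair of boxes $a>b$ with $a$ listed before $b$. Put
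\[
\mathbf S(\la)=(\cA_n/\cA^{<\bi^\la})e(\bi^\la)\qquad\text{for }\la\in\mathscr P_{\uh}(n).
\]

\begin{thm}\label{thm:span}
The module $\mathbf S(\la)$ is spanned by the $\psi_\sT$ with $\sT$ standard of shape $\la$. The algebra $\cA_n$ is spanned by the $\psi_\sS\psi_\sT^*$ with $\sS$ and $\sT$ standard of the same shape $\mu\in\mathscr P_{\uh}(n)$. The ideal $\cA^{<\bi}$ is spanned by those with $\bi^\mu<\bi$.
\end{thm}

\begin{proof}
Suppose that $e(\bi)\notin\cA^{<\bi}$. By Lemma \ref{lem:garnir}, the support $\la$ of $\bi$ is a multipartition, $\bi=\bi^\la$, and all dots kill $e(\bi)$ in $\bar\cA$. So $\mathbf S(\la)$ is spanned by the $\psi_\sT$, where $\sT$ runs over all listings of $\la$.

Suppose that $\sT$ lists a box $c$ before one of its parents $a$. Let $Z$ consist of $\la_{<a}$ together with the boxes $b$ with $a<b\le c$ that $\sT$ lists before $a$. Let $\mathsf G$ list $Z$ and then $\la\setminus Z$, each in reading order. Every inversion of $\mathsf G$ is an inversion of $\sT$. Hence, up to shorter terms, $\psi_\sT$ is a left multiple of $\psi_{\mathsf G}=e_Z\psi_{\mathsf G}$. This is zero by Lemma \ref{lem:garnir}(a). Induction on the number of inversions proves the first claim.

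It follows that $\bar\cA e(\bi)\bar\cA=\mathbf S(\la)\mathbf S(\la)^*$ is spanned by the $\psi_\sS\psi_\sT^*$ with $\sS,\sT$ standard of shape $\la$. The other claims follow by induction on $\bi$.
\end{proof}

We call $\mathbf S(\la)$ the \emph{standard module}. By Lemma \ref{lem:norm}, no standard $\la$-tableau has residue sequence $\bi^\mu<\bi^\la$. So any module generated by a vector of weight $\bi^\la$, with a weight basis indexed by the standard $\la$-tableaux, is a quotient of $\mathbf S(\la)$, and hence equals it. In particular, our standard modules are the usual cell modules.

\section{Bott--Samelson bimodules from the polynomial representation}\label{sec:action}

Give a box $a$ of content $c$ in column $j$ the \emph{weight} $\omega_a=x_j+c\delta$. Distinct boxes have distinct weights, and moving one box down subtracts $\delta$. For a path $\sT=(b_1,\dots,b_n)$, put $y_t(\sT)=\omega_{b_t}$. Let $M_\bi$ be the image of $R[y_1,\dots,y_n]$ in the ring of $R$-valued functions on $\Path(\bi)$. The $y_t$ separate paths, so $Q\otimes_RM_\bi$ consists of all $Q$-valued functions. For distinct boxes $a$ and $b$, put
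\[
\pi(a,b)=\begin{cases}(\omega_a-\omega_b)^{-1}&\res a=\res b,\\ \omega_a-\omega_b-\delta&\res a=\res b+1,\\1&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{prop:action}
The representation \eqref{eq:pol} descends to $\bigoplus_\bi M_\bi$. If $a$ and $b$ are the $r$th and $(r+1)$th boxes of $\sT$, then
\begin{equation}\label{eq:semi}
(\psi_rf)(\sT)=\begin{cases}\pi(a,b)\big(f(\tau_r\sT)-f(\sT)\big)&\res a=\res b,\\ \pi(a,b)f(\tau_r\sT)&\text{otherwise.}\end{cases}
\end{equation}
In particular, the matrices of the action only connect paths of equal shape.
\end{prop}
\begin{proof}
Formula \eqref{eq:semi} is \eqref{eq:pol} evaluated at $\sT$. If $\tau_r\sT$ is not a path, then $a$ is directly above $b$, and $\pi(a,b)=0$. So the right-hand side depends only on the values of $f$ on paths.
\end{proof}

\begin{prop}\label{prop:BS}
Let $\sP$ be a folded path with word $\w$. Under Lemma \ref{lem:unfold} and \eqref{eq:loc}, we have $M_{\res\sP}=B_{\w}$. The square-free monomials in $y_{t_1},\dots,y_{t_m}$ form an $R$-basis.
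\end{prop}
\begin{proof}
Let $t_k\le t<t_{k+1}$, and suppose that step $t$ of $\sP$ lowers $v_j$ from the value $c$. Then step $t$ of $\sP_\epsilon$ lowers the coordinate $z_k(j)$ from the same value. Since $x_i+v_i\delta$ depends only on $i$ modulo $h$, we have
\[
y_t(\sP_\epsilon)=z_k(x_j)+c\delta .
\]
Thus $y_t$ is $x_j+c\delta$ placed in the $k$th tensor factor, and $M_{\res\sP}\subseteq B_{\w}$. For $t=t_k$ we have $j=j_k$. Since $R=R^{s_j}\oplus R^{s_j}x_j$, the square-free monomials in the $y_{t_k}$ form a basis of $B_{\w}$.
\end{proof}

\begin{cor}\label{cor:Phi}
Let $\sP$ and $\sP'$ be folded paths of the same shape, with words $\w$ and $\w'$. The action gives a degree-preserving map
\[
\widetilde\Phi:\ e(\res\sP)\,\tH_n\,e(\res\sP')\longrightarrow\Hom_{\mathcal D}(\w',\w),
\]
which is compatible with composition.
\end{cor}
\begin{proof}
The action is $R$-linear and preserves shapes, that is, endpoints. So it is by bimodule maps, and Theorem \ref{thm:abe} applies.

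For the grading, let $\theta(\bi)=\#\{r<t: i_r=i_t+1\}$. The representation \eqref{eq:pol} is graded if $1_\bi$ has degree $-\theta(\bi)$. Just before step $t$ of a path in $\Path(\bi)$, the number of columns offering the residue $i_t$ is
\[
\#(K\cap\{i_t\})+\#\{r<t:i_r=i_t+1\}-\#\{r<t:i_r=i_t\}.
\]
For a folded path this number is $2$ at the steps $t_1,\dots,t_m$, and $1$ at the others. Summing over $t$ shows that $\theta(\bi)-m$ depends only on the multiset of residues. So the two gradings on $B_{\w}$ differ by a shift that is the same for $\sP$ and $\sP'$.
\end{proof}

\section{Every bimodule map comes from the quiver Hecke algebra}\label{sec:full}

Let $\sT=(b_1,\dots,b_n)$ be a path. Among the boxes $a>b_t$ with $\res a=\res b_t$, let $\Add_t(\sT)$ and $\Rem_t(\sT)$ consist of those which can be added to, or removed from, the shape $\{b_1,\dots,b_t\}$ so as to leave a shape. Define
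\[
g_\sT=\prod_t\prod_{a\in\Add_t(\sT)}(\omega_a-y_t),\qquad
f_\sT=\prod_t\prod_{a\in\Rem_t(\sT)}(y_t-\omega_a).
\]
These polynomials are triangular, with non-zero diagonal values. Indeed, let $\sU\ne\sT$ have the same residues as $\sT$.
\begin{itemize}
\item If $\sU$ has the later box at the first step where they differ, then that box lies in $\Add_t(\sT)$. So $g_\sT(\sU)=0$.
\item If the shapes agree and $\sU$ has the later box at the last step where they differ, then that box lies in $\Rem_t(\sT)$. So $f_\sT(\sU)=0$.
\end{itemize}
Write $\xi[\sU,\sU']$ for the coefficient of $f(\sU')$ in $(\xi f)(\sU)$. The next lemma is the main calculation of the paper.

\begin{lem}\label{lem:telescope}
Let $\sT$ be a path of shape $\la$. Then
\[
\psi_\sT[\sT,\sT_\la]=g_\sT(\sT),\qquad \psi_\sT^*[\sT_\la,\sT]=f_\sT(\sT)^{-1}.
\]
If $\sU\neq\sT$ has at least as many inversions as $\sT$, then $\psi_\sT[\sU,\sT_\la]=\psi_\sT^*[\sT_\la,\sU]=0$.
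\end{lem}

\begin{proof}
By \eqref{eq:semi}, each crossing either exchanges two adjacent boxes or leaves the path alone. This gives the vanishing. It also shows that the two displayed entries are $\prod\pi(a,b)$ and $\prod\pi(b,a)$, taken over the inversions $a>b$ of $\sT$.

Fix $b=b_t$, of residue $k$, and a column not containing $b$. The boxes $a$ of this column that are inverted with $b$ form a vertical segment, possibly empty. It starts at the first box $a_0$ of the column after $b$, and ends at the bottom of the column in $\{b_1,\dots,b_t\}$. Since $b$ lies between $a_0$ and the box above it, Lemma \ref{lem:window} gives $\res a_0\notin\{k,k-1\}$.

In $\prod\pi(a,b)$, a $k$-box $a$ contributes $(\omega_a-\omega_b)^{-1}$, and the box above $a$ contributes $\omega_a-\omega_b$. As $\res a_0\ne k$, everything cancels, except for a factor $\omega_a-\omega_b$ when the next addable box $a$ lies in $\Add_t(\sT)$.

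In $\prod\pi(b,a)$, a $k$-box $a$ contributes $(\omega_b-\omega_a)^{-1}$, and the box below $a$ contributes $\omega_b-\omega_a$. As $\res a_0\neq k-1$, everything cancels, except for a factor $(\omega_b-\omega_a)^{-1}$ when the bottom box $a$ lies in $\Rem_t(\sT)$.
\end{proof}

For a path $\sS$ of shape $\la$, let $m_\sS=\psi_\sS1$, where $1\in M_{\bi^\la}$. By Lemma \ref{lem:norm}, $m_\sS$ vanishes on every shape other than $\la$ of norm at least $\|\la\|$. On paths of shape $\la$ it equals $\psi_\sS[\,\cdot\,,\sT_\la]$. So the matrix $(m_\sS(\sU))$ is triangular, if we order paths first by norm and then by number of inversions. Its diagonal entries are the $g_\sS(\sS)$.

\begin{prop}\label{prop:bases}\leavevmode
\begin{itemize}
\item[(a)] For any $\bi$ and $\la$ there are elements $u_\sT\in M_\bi$, for $\sT\in\Path(\bi,\la)$, such that the matrix $\big((\psi_\sU^*u_\sT)(\sT_\la)\big)$, with $\sU,\sT\in\Path(\bi,\la)$, is the identity.
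\item[(b)] If $\bj$ is the residue sequence of a folded path, then the $m_\sS$ with $\sS\in\Path(\bj)$ form an $R$-basis of $M_\bj$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The matrix $\big((\psi_\sU^*f_\sT)(\sT_\la)\big)$ has entries in $R$. It is the product of the matrices $(\psi_\sU^*[\sT_\la,\sU'])$ and $(f_\sT(\sU'))$. Each of these is triangular for a suitable order, and their diagonals are reciprocal by Lemma \ref{lem:telescope}. So the product has determinant $1$, and suitable $R$-linear combinations of the $f_\sT$ will do.

(b) There are two possible boxes at step $t_k$, and one at every other step. The choice at step $t_k$ contributes to $g_\sS$ the factor $1$ for the later box $a$, and $\omega_a-y_{t_k}$ for the earlier one. By induction on $k$, the products of the first $k$ factors span the same $R$-module as the square-free monomials in $y_{t_1},\dots,y_{t_k}$. So the $g_\sS$ form a basis of $M_\bj$, by Proposition \ref{prop:BS}. The matrices $(m_\sS(\sU))$ and $(g_\sS(\sU))$ have the same non-zero determinant $\prod_\sS g_\sS(\sS)$. Hence the matrix expressing the $m_\sS$ in terms of the $g_\sS$ has determinant $1$.
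\end{proof}

\begin{thm}\label{thm:full}
The map $\widetilde\Phi$ is surjective.
\end{thm}

\begin{proof}
Put $\bi=\res\sP'$ and $\bj=\res\sP$, and let $F:M_\bi\to M_\bj$ be a non-zero bimodule map. Its matrix is block diagonal, with one block $F_\mu$ for each shape $\mu$. Choose $\la$ of maximal norm with $F_\la\ne0$. For $\sT\in\Path(\bi,\la)$, write
\[
F(u_\sT)=\sum_\sS c_{\sS,\sT}\,m_\sS,\qquad c_{\sS,\sT}\in R.
\]
The left-hand side vanishes on shapes of norm greater than $\|\la\|$. By triangularity, no $\sS$ of such a shape occurs on the right. So only the $\sS$ of shape $\la$ contribute to the values on $\Path(\bj,\la)$. Set
\[
\xi=\sum_{\sS,\sT\text{ of shape }\la}c_{\sS,\sT}\,\psi_\sS\psi_\sT^*.
\]
The only path of shape $\la$ in $\Path(\bi^\la)$ is $\sT_\la$. Hence $\xi u_\sT$ and $F(u_\sT)$ agree on $\Path(\bj,\la)$, by Proposition \ref{prop:bases}(a). The restrictions of the $u_\sT$ form a $Q$-basis of the functions on $\Path(\bi,\la)$, so $\xi$ and $F$ have the same $\la$-block. By Lemma \ref{lem:norm}, all other non-zero blocks of $\xi$ belong to shapes of smaller norm. Replace $F$ by $F-\widetilde\Phi(\xi)$ and repeat. The process stops because there are finitely many shapes.
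\end{proof}

\section{The isomorphism and decomposition numbers}\label{sec:main}

\subsection{The isomorphism}

\begin{thm}\label{thm:iso}
For any folded paths $\sP$ and $\sP'$ of the same shape, $\widetilde\Phi$ induces an isomorphism of graded $\ZZ$-modules
\[
\Phi:\ e(\res\sP)\,\cA_n\,e(\res\sP')\ \xrightarrow{\ \sim\ }\ \Hom_\cN(B_{\w'},B_{\w}),
\]
which is compatible with composition.
\end{thm}

\begin{proof}
We first show that $\Phi$ is well defined. The kernel of $\tH_n\to\cA_n$ is generated by $R_+$, (Q1) and (Q2), and $R_+$ acts as zero in $\cN$.

Consider a path with residues $k-t,\dots,k$ as in (Q2). A box outside the first row is preceded by one whose residue is greater by $1$. So all the boxes lie in the first row, unless $t=e-1$, when the last box lies below the first. Hence there is at most one such path, and there is none if $k\notin K$ and $t<e-1$. So each element in (Q2) acts as $e_{k,t}$ times an element of $R_+$.

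This also deals with (Q1) when the first residue is not in $K$. It remains to consider a composite
\[
B_{\w'}\xrightarrow{\ F\ }M_\bk\xrightarrow{\ G\ }B_{\w}
\]
of elements of $\tH_n$, where $k_1=\kappa_{j+1}$ and $j\in I$. Put $s=s_j$. We may assume that $\bk$ is a rearrangement of $\res\sP$. Then each $\sT\in\Path(\bk)$ ends at a point $z\,\sP(n)$, for a unique $z\in W$, because the sum of the coordinates and the multiset of their residues are prescribed. Let $f\in R$ act on the right of the $Q$-valued functions on $\Path(\bk)$ by the scalar $z(f)$ at $\sT$. Both $F$ and $G$ respect this action.

After its first step, $\sT$ lies on the wall $s$. Reflecting the rest of it gives a path $s\sT\in\Path(\bk)$. For a function $\phi$, put
\[
(s\phi)(\sT)=s\big(\phi(s\sT)\big),\qquad \partial\phi=(\phi-s\phi)/\alpha_j.
\]
The function $y_1$ is constant. The functions $y_2,\dots,y_n$ and $\sT\mapsto z(f)$ are $s$-invariant. So $\partial$ preserves $M_\bk$, is left $R^s$-linear, and commutes with the right action. Therefore $f\otimes b\mapsto f\,G\partial F(b)$ is a bimodule map $R\otimes_{R^s}B_{\w'}\to B_{\w}$. Precompose it with the dot map $b\mapsto1\otimes x_{j+1}b-x_j\otimes b$. Since $\partial(x_{j+1}\phi)-x_j\partial\phi=\phi$, the result is $GF$. Thus $GF$ factors through $B_s\otimes_RB_{\w'}$, and is zero in $\cN$.

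So $\Phi$ is well defined, and it is surjective by Theorem \ref{thm:full}. By Theorem \ref{thm:span}, its source is spanned by elements indexed by the pairs of standard tableaux of equal shape with residue sequences $\res\sP$ and $\res\sP'$. By Lemma \ref{lem:unfold} and Theorem \ref{thm:LW}, its target is free, of rank the number of such pairs. Hence $\Phi$ is bijective, and these spanning elements form a basis.
\end{proof}

Summing over the paths $\sP_{\w}$ gives the isomorphisms of Theorem A, for both $\ff^+$ and $\ff$. They involve no choices, since $\Phi$ is given by \eqref{eq:semi}.

\subsection{Standard and simple modules}
We treat $C=\ff^+\cA_n\ff^+$; the argument for $\ff$ is the same. Let $X$ be the set of $z\in{}^IW$ having a reduced expression of breadth at most $\nu$. Fix such an expression $\z$, padded on the left with letters $\emptyset$. By the subword property, $X$ is a lower Bruhat ideal of ${}^IW$, and it contains all the endpoints that occur. Let $\la_z$ be the multipartition at the point $z\big(\kappa-(\nu,\dots,\nu)\big)$. Reflecting a point in a hyperplane that separates it from $\kappa$ brings it closer to $\kappa$. Hence
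\begin{equation}\label{eq:bruhat}
z'<z\ \Longrightarrow\ \|\la_{z'}\|<\|\la_z\|.
\end{equation}
Identify $C$ with the diagrammatic algebra by $\Phi$. Its standard modules are
\[
\Delta(z)=Ce_{\z}\Big/\sum_{z'<z}Ce_{\z'}Ce_{\z}.
\]
By Theorem \ref{thm:LW}, $\Delta(z)$ is spanned by the light leaves with endpoint $z$. Let $\sU$ be the unfolding of $\sP_{\z}$ with $\epsilon=(1,\dots,1)$. It is the only path of shape $\la_z$ with these residues.

\begin{prop}\label{prop:std}
The map $\xi\mapsto\xi\psi_\sU$ is a graded isomorphism $\Delta(z)\to\ff^+\mathbf S(\la_z)$. Moreover $\psi_\sU^*\psi_\sU=\pm e(\bi^{\la_z})$ in $\mathbf S(\la_z)$.
\end{prop}

\begin{proof}
Write $\la=\la_z$. The spanning elements $\psi_\sS$ of $\ff^+\mathbf S(\la)$ are linearly independent. Indeed, multiplying a relation on the right by $\psi_\sU^*$ would contradict the basis found in Theorem \ref{thm:iso}, in view of the last claim of Theorem \ref{thm:span}. So $\ff^+\mathbf S(\la)$ is free, of rank the number of light leaves with endpoint $z$. For $z'<z$, no subexpression of $\z'$ has endpoint $z$, so $e_{\z'}\mathbf S(\la)=0$. Thus the map is well defined.

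Expand $e_{\z}$ in the basis of Theorem \ref{thm:iso}, as $c\,\psi_\sU\psi_\sU^*$ plus terms of shapes $\la_{z'}$ with $z'<z$. The latter terms kill $\mathbf S(\la)$, by \eqref{eq:bruhat} and Lemma \ref{lem:norm}. The same lemma gives $\psi_\sU^*\psi_\sU=c'e(\bi^\la)$ in $\mathbf S(\la)$, for some $c'\in\ZZ$. Now $\psi_\sU=e_{\z}\psi_\sU=cc'\psi_\sU$, so $c'=\pm1$. It follows that $\psi_\sU$ has degree $0$, and that $\psi_\sS=\pm(\psi_\sS\psi_\sU^*)\psi_\sU$. So the map is graded and surjective, and hence bijective by comparing ranks.
\end{proof}

Over a field $\Bbbk$, the module $\mathbf S_\Bbbk(\la_z)$ is generated by its one-dimensional $\bi^{\la_z}$-weight space. It therefore has a simple head $\mathbf D(\la_z)$. It is also generated by $\psi_\sU$, so $\ff^+\mathbf D(\la_z)\ne0$. Hence $\ff^+\mathbf D(\la_z)$ is the simple head $L(z)$ of $\Delta_\Bbbk(z)$. Truncation by $\ff^+$ kills the standard modules of all other shapes. This completes the proof of Theorem A.

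The anti-spherical $p$-Kazhdan--Lusztig polynomial ${}^pn_{z',z}$ is the graded multiplicity of $L(z)$ in $\Delta_\Bbbk(z')$, where $p$ is the characteristic of $\Bbbk$. Since truncation is exact, we obtain the following.

\begin{cor}
For $z,z'\in X$ we have $\sum_k[\mathbf S_\Bbbk(\la_{z'}):\mathbf D(\la_z)\langle k\rangle]\,t^k={}^pn_{z',z}(t)$.
\end{cor}

\subsection{Intersection forms}

\begin{proof}[Proof of Theorem B]
For a path $\sT=(b_1,\dots,b_n)$, let $\gamma(\sT)=\prod_t\prod_a(\omega_a-\omega_{b_t})$. Here $a$ runs over the boxes other than $b_t$ that have the same residue and could have been added at step $t$. Suppose that $a$ and $b$ are the $r$th and $(r+1)$th boxes of $\sT$, and that $\tau_r\sT$ is a path. Comparing the factors at these two steps gives
\[
\gamma(\sT)/\gamma(\tau_r\sT)=\pi(a,b)/\pi(b,a).
\]
By \eqref{eq:semi}, the anti-involution $*$ is therefore the adjoint for the form
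\[
\langle f,g\rangle=\sum_\sT f(\sT)g(\sT)/\gamma(\sT).
\]

For a folded path, the proof of Proposition \ref{prop:BS} gives $\gamma(\sP_\epsilon)=\prod_kz_k(\alpha_{j_k})$. So on $B_{\w}$ this is the usual intersection form, given by iterated Demazure operators. For that form, the adjoint of a Soergel diagram is its flip. This is immediate for polynomials, dots and trivalent vertices. A braid vertex is the unique degree zero map with entry $1$ at $\epsilon=(1,\dots,1)$, and there $\gamma$ takes the same value on the source and the target. Hence $\Phi$ intertwines the anti-involutions, and it transports the cellular basis of Theorem \ref{thm:LW}.

The cellular form on $\mathbf S(\la_z)$ is defined by $\xi^*\xi'=\langle\xi,\xi'\rangle e(\bi^{\la_z})$. By Proposition \ref{prop:std}, we can normalise its sign so that $\langle\psi_\sU,\psi_\sU\rangle=1$. If $\xi,\xi'\in Ce_{\z}$ are light leaves, then $\xi^*\xi'$ equals their intersection pairing times $e_{\z}$, modulo lower terms. The lower terms kill $\psi_\sU$, so this pairing equals $\langle\xi\psi_\sU,\xi'\psi_\sU\rangle$.
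\end{proof}

\end{document}
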